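\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{\bf Adaptive Compressed Sensing of Structured Signals with Unknown Signs Is Equivalent to Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the limits of adaptive compressed sensing for \emph{every} class of support sets, when the non-zero entries have unknown signs and magnitudes. A support can be recovered from $T$ noisy linear measurements of total energy $m$ essentially if and only if it can be found with $T$ noiseless group tests of total size $\mu^2m$, where $\mu$ is the minimal magnitude. In particular, the weakest recoverable signal is of order $\sqrt{Q/m}$, where $Q$ is the number of noiseless coordinate queries needed to identify the support. The proof shows that the data of any adaptive sensing procedure can be generated by group tests. The same result implies that coordinate-wise sampling is nearly minimax optimal in mean squared error, among all adaptive linear schemes, over every bounded signal class closed under changing signs and shrinking entries.
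\end{abstract}

\section{Introduction}

Structure and adaptivity both make sparse signals easier to recover from noisy linear measurements. How much easier has been worked out one class of supports at a time: for arbitrary sparse sets, trees, blocks, intervals and stars. Each class has needed its own lower bound, yet the procedures look alike. They probe sets of coordinates for activity and then zoom in. Is there one quantity that governs the difficulty of an arbitrary class? Can a procedure that uses carefully designed dense projections ever do much better than such a search? We answer both questions for signals whose non-zero entries have unknown signs and magnitudes.

\textbf{Contributions.} Let $\C$ be any class of subsets of $\{1,\dots,n\}$. We compare adaptive sensing with noiseless adaptive group testing, where a test reveals whether a chosen pool of coordinates meets the support. Up to powers of $\log n$ we prove the following.
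\begin{itemize}
\item \textbf{Equivalence:} recovery with $T$ measurements and energy $m$ is possible exactly when it is possible with $T$ tests whose pool sizes add up to $\mu^2m$ (Theorem~\ref{thm:tradeoff}). This gives the entire trade-off between energy and sample complexity.
\item \textbf{Signal strength:} the critical magnitude is $\sqrt{Q(\C)/m}$, where $Q(\C)$ is the randomized query complexity of identifying a member of $\C$ (Proposition~\ref{prop:energy}). Compressive measurements therefore save no energy over coordinate-wise ones. An analogous statement holds for mean squared error, without any sparsity assumption (Proposition~\ref{prop:mse}).
\item \textbf{Sample complexity:} for every class of $s$-sparse sets, about $s$ measurements suffice at the critical magnitude (Proposition~\ref{prop:sparse}). However, for some classes the least energy and the least number of measurements cannot be attained together (Proposition~\ref{prop:example}).
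\end{itemize}
The main step is Theorem~\ref{thm:sim}, which turns an arbitrary sensing procedure into a group testing procedure that generates almost the same data. It involves neither the class nor the loss, so it applies to any inference about the support.

\begin{table}[h]
\caption{Scaling of the signal magnitude, logarithmic factors omitted.}\label{table}
\begin{center}\small
\begin{tabular}{l|c|c|c}
& $Q(\C)$ & Unknown signs & Equal positive entries \cite{CT}\\
& & (necessary and sufficient) & (sufficient)\\ \hline\hline
$s$-sets & $n$ & $\sqrt{n/m}$ & $\sqrt{n/m}$\\
$k$ disjoint $s$-intervals & $n/s$ & $s^{-1/2}\sqrt{n/m}$ & $s^{-1}\sqrt{n/m}$\\
$s$-stars & $n/s$ & $s^{-1/2}\sqrt{n/m}$ & $s^{-1}\sqrt{n/m}$\\
$\sqrt s\times\sqrt s$ submatrices & $n/s+\sqrt n$ & $\sqrt{(n/s+\sqrt n)/m}$ & $s^{-3/4}\sqrt{n/m}$\\ \hline
any class $\C$ & $Q(\C)$ & $\sqrt{Q(\C)/m}$ &
\end{tabular}
\end{center}
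{\small Stars lie in a complete graph with $n$ edges, and submatrices in a $\sqrt n\times\sqrt n$ matrix. Supports have at most $n/4$ elements. The last column requires the further sparsity conditions of \cite{CT}.}
\end{table}

Table~\ref{table} specializes the result to classes studied by Castro and T\'anczos \cite{CT}. They assume equal positive entries, and suggest the extension to arbitrary signs and magnitudes as further work. The table shows that their rates do not survive this extension: for the structured classes a power of $s$ is lost.

\textbf{Related work.} For unstructured supports, lower bounds on the signal strength were proved in \cite{ACD,Castro}, and bisection procedures were analyzed in \cite{IT,MN}. The number of adaptive measurements is studied in \cite{IPW,PW}. Trees, blocks and graph clusters are treated in \cite{SH,BKRS,KSS}. That unknown signs make detection harder was shown in \cite{AC}. These lower bounds rest on divergence or information calculations for a family of signals chosen for the problem at hand. We know of no earlier lower bound that is tight for all classes.

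The easy half of the equivalence is familiar. Malloy and Nowak \cite{MN} describe their procedure as emulating group testing. T\'anczos and Castro \cite{TC} convert noiseless query algorithms into coordinate-wise sensing procedures, and prove near optimality for several classes. We show that such conversions are nearly optimal for all classes, and against all linear measurements. Group testing on general set systems is studied in \cite{GLS,Vor}, and linear queries are compared with group tests for specific problems in \cite{ACK}.

In form, Theorem~\ref{thm:sim} resembles the lifting theorems of communication complexity \cite{GPW}. Its proof uses leverage score sampling \cite{SS,CLMMPS} and the matrix Laplace transform \cite{AW}. The new ingredient is an exact representation of a symmetric amplitude as a mixture that is mostly zero and contains Gaussians of negative variance.

Section~\ref{sec:setting} defines the two models. Section~\ref{sec:strength} proves the simulation theorem and characterizes the signal strength. Section~\ref{sec:sample} also limits the number of measurements, and Section~\ref{sec:final} lists what remains open.

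\section{Problem Setting}\label{sec:setting}

Write $[n]=\{1,\dots,n\}$. The signal $x\in\R^n$ has support $S\in\C$, where $|\C|\geq2$, and
\begin{equation}\label{eq:model}
|x_i|\geq\mu\ \text{ for } i\in S,\qquad x_i=0\ \text{ for } i\notin S.
\end{equation}
Coordinates in $S$ are called \emph{active}. A \emph{sensing procedure} observes
\[
Y_t=\langle A_t,x\rangle+W_t,\qquad t=1,\dots,T,
\]
where the $W_t$ are independent standard normal variables, and $A_t\in\R^n$ is a measurable function of a random seed and of $Y_1,\dots,Y_{t-1}$. The seed and the observations form the \emph{record}. Let $A$ be the matrix with rows $A_t$, and let $a_i$ be its $i$th column. The procedure has \emph{energy} $m$ if $\|A\|_F^2\leq m$ for every record. We allow $T=\infty$.

A \emph{group testing procedure} chooses pools $P\subset[n]$, adaptively and possibly at random, and learns for each whether $P\cap S=\emptyset$. Its \emph{volume} is the sum of the pool sizes.

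\subsection{Inference Goals}

In both models we ask for an estimator with $\P(\widehat S\neq S)\leq1/3$ for every admissible input. Let $E(\C,T)$ be the infimum of $\mu^2m$ over such sensing procedures with at most $T$ measurements. Let $V(\C,T)$ be the least worst-case volume of such a group testing procedure with at most $T$ tests. Each is infinite if no procedure exists. Put
\[
Q(\C)=V(\C,\infty).
\]
A pool can be replaced by its singletons, so $Q(\C)$ is the number of noiseless coordinate queries that a randomized algorithm needs to identify $S$.

\begin{remark}\label{rem:amplify}
A constant number of repetitions and a majority vote reduce any fixed error probability below $1/2$ to $1/3$. By Markov's inequality, a budget on the expected energy, as in \cite{CT}, therefore changes only constants. With $O(\log(n/\varepsilon))$ repetitions one also gets $\E|\widehat S\triangle S|\leq\varepsilon$.
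\end{remark}

The letters $c,C$ denote positive absolute constants that may change from line to line. We write $\preceq$ for the semidefinite order and $\varphi_v$ for the density of $\mathcal N(0,v)$.

\section{Signal strength}\label{sec:strength}

\subsection{Procedures}

To test a pool $P$, measure with a vector that has independent random entries $\pm4/\mu$ on $P$ and vanishes elsewhere. If $P\cap S=\emptyset$, then $\P(|Y|>2)<0.05$. Otherwise, condition on all signs except that of one active coordinate. For at least one of its two values the inner product is at least $4$ in magnitude, so $\P(|Y|>2)>0.45$. Repeat this $r$ times, and declare the test positive if more than $r/4$ observations exceed $2$ in magnitude. By Hoeffding's inequality the answer is wrong with probability at most $e^{-0.08r}$. A union bound gives the following.

\begin{proposition}\label{prop:upper}
Consider a group testing procedure with at most $T$ tests and volume at most $V$. Let $\varepsilon\in(0,1)$ and $r=\lceil13\log(T/\varepsilon)\rceil$. Under \eqref{eq:model}, all its answers can be obtained with probability at least $1-\varepsilon$ from $rT$ measurements of total energy $16rV/\mu^2$.
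\end{proposition}

\subsection{Lower bounds}

All our lower bounds follow from a converse to Proposition~\ref{prop:upper}.

\begin{theorem}\label{thm:sim}
Let $T<\infty$, $\delta\in(0,1)$ and $N=2nT/\delta$. There is a symmetric distribution $\nu$ on $\{z:\mu\leq|z|\leq2\mu\}$, depending only on $\mu$ and $N$, with the following property. Take any sensing procedure with $T$ measurements. Let $\P_S$ be the law of its record when $x$ has independent entries of law $\nu$ on $S$ and vanishes elsewhere. Then there is a group testing procedure such that, for every $S\subset[n]$:
\begin{itemize}
\item[(i)] the law of its output is within total variation distance $\delta$ of $\P_S$;
\item[(ii)] the expected number of tests is at most $CT\log^5N$;
\item[(iii)] each coordinate $i$ lies in at most $2+\log_2n$ pools, and the probability that it lies in any pool is at most $C(\mu^2\,\E_S\|a_i\|^2+1/N)\log^3N$.
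\end{itemize}
\end{theorem}

An active coordinate that has received little attention adds a small random term to the data. We would like to replace its amplitude by zero most of the time and by a large Gaussian occasionally, because only in the second case must we know that the coordinate is active. This matches the variance, but leaves errors that accumulate over the coordinates. We add a third, rarer option, a Gaussian of negative variance, which makes the replacement exact. Negative variances are harmless while the total covariance of the data is positive definite, and the large positive variances keep it so. When the procedure turns its attention to a coordinate, we redraw the replacement conditionally on the data. This leaves the law of the data unchanged.

\subsubsection{Replacing one amplitude}

By rescaling, assume $\mu=2/3$. Set
\[
K=C_1\log N,\qquad\sigma^2=1/K,\qquad\eta=e^{-K/24},\qquad\zeta=N^{-10}.
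\]
The absolute constant $C_1$ is chosen last. It is so large that $K\geq128$ and that the finitely many terms of the form $C(NK)^Ce^{-cK}$ below are at most $\zeta$.

A \emph{label} is a pair $(u,w)\in\R^2$, thought of as a mean and a variance. We allow $w<0$, and call $(0,0)$ the zero label. Let $\pi_*$ give mass $(1-\eta)/2$ to each of the labels $(\pm\sqrt{1-\sigma^2},\sigma^2)$, and mass $\eta$ to $(0,N)$. Let $\nu_*$ be the corresponding mixture of three normal laws, and $\nu_0$ the equal mixture of the first two. Define $\nu$ as $\nu_0$ conditioned on $2/3\leq|z|\leq4/3$. The $n$-fold products of $\nu$, $\nu_0$ and $\nu_*$ are within $\zeta$ of one another in total variation. We will simulate the data under $\nu_*$.

For $h\in\R$, $\ell\geq0$ and $1+w\ell>0$, define
\[
R(u,w)=\frac1{\sqrt{1+w\ell}}\exp\left(\frac{2hu-\ell u^2+wh^2}{2(1+w\ell)}\right),\qquad Z=\int R\,\d\pi_*.
\]
If $w\geq0$, then $R(u,w)=\E e^{hX-\ell X^2/2}$ with $X\sim\mathcal N(u,w)$. If $\ell>0$, then for either sign of $w$,
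\begin{equation}\label{eq:ratio}
R(u,w)=\varphi_{1/\ell+w}(h/\ell-u)\big/\varphi_{1/\ell}(h/\ell).
\end{equation}

A \emph{level} is a number $q=2^j/N$ with $j=0,1,\dots$. To it we attach
\[
\lambda=\lambda_q=C_2K^3q,\qquad\kappa=\kappa_q=Kq/32,\qquad\beta=\beta_q=1/(Kq),
\]
where the absolute constant $C_2\geq1$ is fixed in the next proof. The level is \emph{low} if $\lambda_q\leq1/8$, and \emph{high} otherwise. For high levels put $\pi_q=\pi_*$.

\begin{lemma}\label{lem:scalar}
For each low level $q$ there is a distribution $\pi_q$ on labels, with mass $1-\lambda-\kappa$ at $(0,0)$, mass $\lambda$ at $(0,1/\lambda)$ and mass $\kappa$ on the line $w=-\beta$, such that the following hold for all $h\in\R$ and $0\leq\ell\leq4q$.
\begin{itemize}
\item[(a)] $\int R\,\d\pi_q=Z$.
\item[(b)] If $Z\leq1+\kappa/2$, then a label $(u,w)$ drawn from $R\,\d\pi_q/Z$ is non-zero with probability at most $2\lambda$, and $\E e^{z(\sigma^2-w)}\leq1$ for $0\leq z\leq Kq$.
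\item[(c)] If $Z>1+\kappa/2$, then $Z\leq\zeta\,\big(R(0,1/q)+R(0,N)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $1\leq\beta\leq N$, $1/\lambda\leq\beta/2$ and $\kappa\geq1/N$. On the line $w=-\beta$ we let $u$ have the density
\[
g=\varphi_\beta*\nu_*-(1-\lambda-\kappa)\varphi_\beta-\lambda\varphi_{\beta+1/\lambda}.
\]
Its integral is $\kappa$, and we must check that $g\geq0$.

Write $Z=(1-\eta)Z_0+\eta R(0,N)$, where
\[
Z_0=\int e^{hz-\ell z^2/2}\,\nu_0(\d z)\leq e^{h^2/2}.
\]
The law $\nu_0$ is symmetric with variance one, and the formula for $R$ shows that $Z_0$ is a smooth function of $(h^2,\ell,\sigma^2)\in[0,1]^3$. Hence, when $\epsilon=h^2+\ell\leq\lambda$, Taylor's formula gives
\[
Z_0=1+\frac{h^2-\ell}2+O(\epsilon^2),\qquad R(0,1/\lambda)=1+\frac{h^2-\ell}{2\lambda}+O(\epsilon^2/\lambda^2),
\]
with absolute constants.

Suppose $u^2\leq K\beta$. Use \eqref{eq:ratio} with $\ell=1/\beta$ and $h=u/\beta$, so that $\epsilon\leq2K^2q\leq\lambda$. The first order terms cancel, and
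\[
\frac{g(u)}{\varphi_\beta(u)}=\kappa+(Z-1)-\lambda\big(R(0,1/\lambda)-1\big)\geq\kappa-\frac{C\epsilon^2}\lambda-2\eta\geq\kappa-\frac{4CKq}{C_2}-2\eta.
\]
We choose $C_2$ so that the middle term is at most $\kappa/2$. Since $2\eta\leq1/(2N)$, we get $g(u)\geq0$. If instead $u^2>K\beta$, then
\[
g(u)\geq\eta\varphi_{\beta+N}(u)-\max\{\varphi_\beta(u),\varphi_{\beta+1/\lambda}(u)\}\geq\frac{\eta\,e^{-u^2/(4\beta)}}{\sqrt{4\pi N}}-\frac{e^{-u^2/(3\beta)}}{\sqrt{2\pi}}\geq0,
\]
because $\eta e^{K/12}\geq\sqrt{2N}$.

(a) For $0<\ell\leq4q$ we have $1/\ell>\beta$. Convolve the definition of $g$ with $\varphi_{1/\ell-\beta}$, evaluate at $h/\ell$, and use \eqref{eq:ratio}. The case $\ell=0$ follows by dominated convergence.

(b) We have $1/Z\geq1-\kappa/2$ and $\lambda R(0,1/\lambda)\geq\lambda-\ell/2\geq\lambda-2q$. So the probabilities $p_0,p_+,p_-$ that $w$ is zero, positive and negative satisfy
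\begin{gather*}
p_0\geq(1-\lambda-\kappa)(1-\kappa/2)\geq1-2\lambda,\qquad p_+\geq\lambda/2,\\
p_-\leq1-(1-\kappa-2q)(1-\kappa/2)\leq2\kappa.
\end{gather*}
As $z/\lambda\leq z\beta\leq1$, it follows that
\[
\E e^{-zw}\leq1-\frac{p_+z}{2\lambda}+2p_-z\beta\leq1-\frac z4+\frac z8\leq e^{-z\sigma^2}.
\]

(c) We have $Z\leq e^{h^2/2}+\eta R(0,N)$ and $R(0,1/q)\geq e^{h^2/(10q)}/\sqrt5$. If $h^2\geq\kappa/4$, then, since $q\leq1/10$,
\[
e^{h^2/2}\leq\sqrt5\,e^{-h^2/(20q)}R(0,1/q)\leq\sqrt5\,e^{-K/2560}R(0,1/q),
\]
and the claim follows. If $h^2<\kappa/4$, then $e^{h^2/2}\leq1+\kappa/4$. This forces $\eta R(0,N)>\kappa/4$, so $Z\leq2+\eta R(0,N)\leq9N\eta R(0,N)$.
\end{proof}

\subsubsection{Replacing all amplitudes}

Fix $S$ and the seed of the sensing procedure. We average over the seed at the end. Let $\P_*$ be the law of the observations when the active entries are drawn independently from $\nu_*$. Let $a_i^t\in\R^t$ consist of the first $t$ entries of $a_i$. It is a function of $y_1,\dots,y_{t-1}$. Define
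\[
B_t=I+\sigma^2\sum_{i\in S}a_i^t(a_i^t)^\top,\qquad\tau_i^t=(a_i^t)^\top B_t^{-1}a_i^t\quad(i\in[n]).
\]
Since $\tau_i^t=\max_z(2z^\top a_i^t-z^\top B_tz)$, this quantity is non-decreasing in $t$. Also
\begin{equation}\label{eq:leverage}
\tau_i^t\leq\|a_i\|^2,\qquad\sum_{i\in S}\tau_i^t=\sigma^{-2}\tr(I-B_t^{-1})\leq KT.
\end{equation}

For labels $\omega=(\omega_i)_{i\in S}$, with $\omega_i=(u_i,w_i)$, put
\[
b_t=\sum_{i\in S}u_ia_i^t,\qquad\Sigma_t=I+\sum_{i\in S}w_ia_i^t(a_i^t)^\top.
\]
When $\Sigma_t$ is positive definite, let $f_t(y,\omega)$ be the value at $y\in\R^t$ of the $\mathcal N(b_t,\Sigma_t)$ density, with $f_0=1$. The parameters depend on $y$, but the following three facts are Gaussian identities that hold for each fixed matrix $A$.
\begin{itemize}
\item The function $y\mapsto\int f_t(y,\omega)\prod_i\pi_*(\d\omega_i)$ is the density of $(Y_1,\dots,Y_t)$ under $\P_*$. Indeed, given $x$ that density is $\prod_{j\leq t}\varphi_1(y_j-\langle A_j,x\rangle)$.
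\item If $\Sigma_{t+1}$ is positive definite, then $f_{t+1}/f_t$ is a normal density in $y_{t+1}$.
\item Let the subscript $-i$ mean that $\omega_i$ is set to zero. If $\Sigma_{t,-i}$ is positive definite and $1+w_i\ell_i>0$, then
\begin{equation}\label{eq:rankone}
f_t(y,\omega)=f_t(y,\omega_{-i})\,R_i(\omega_i).
\end{equation}
Here $R_i$, and likewise $Z_i$, is formed with the parameters
\[
h_i=(a_i^t)^\top\Sigma_{t,-i}^{-1}(y-b_{t,-i}),\qquad\ell_i=(a_i^t)^\top\Sigma_{t,-i}^{-1}a_i^t.
\]
\end{itemize}

Define the \emph{deficit} $D_t$ as the least $D\geq0$ such that
\[
\sum_{i\in S,\ i\leq k}(\sigma^2-w_i)\,a_i^t(a_i^t)^\top\preceq DB_t\qquad\text{for all }k.
\]
Thus $\Sigma_t\succeq(1-D_t)B_t$. Given levels $q_i=q_i(y)$ that are measurable functions of $y\in\R^t$, consider the measure
\begin{equation}\label{eq:M}
\M(\d y,\d\omega)=\1\{\tau_i^t\leq q_i\ \forall i\in S\}\,\1\{D_t\leq\tfrac12\}\,f_t(y,\omega)\,\d y\prod_{i\in S}\pi_{q_i(y)}(\d\omega_i).
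\end{equation}

\begin{lemma}\label{lem:static}
For any such levels the following hold.
\begin{itemize}
\item[(a)] The $y$-marginal of $\M$ is at most the law of $(Y_1,\dots,Y_t)$ under $\P_*$.
\item[(b)] For each $i\in S$, \ $\M\big(q_i\text{ is low},\ \omega_i=(0,0),\ Z_i>1+\kappa_{q_i}/2\big)\leq N\zeta$.
\item[(c)] For $t'\in\{t,t+1\}$ with $t'\leq T$, \ $\M\big(\tau_i^{t'}\leq q_i\ \forall i\in S,\ D_{t'}>1/4\big)\leq N^3\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
Number the elements of $S$ as $1,\dots,s$ in increasing order. Let $\M^k$ be the measure \eqref{eq:M} with $\pi_{q_i}$ replaced by $\pi_*$ for $i>k$. Then $\M^s=\M$.

(a) Labels drawn from $\pi_*$ have $w\geq\sigma^2$. Under $\M^{k-1}$ the condition $D_t\leq1/2$ therefore involves only $y,\omega_1,\dots,\omega_{k-1}$, and it is implied by the corresponding condition under $\M^k$. Where $q_k$ is high, $\M^k=\M^{k-1}$. Where $q_k$ is low, the condition gives
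\begin{equation}\label{eq:cavity}
\Sigma_{t,-k}\succeq\tfrac12B_t-\sigma^2a_k^t(a_k^t)^\top\succeq(\tfrac12-\sigma^2q_k)B_t\succeq\tfrac14B_t,
\end{equation}
so $\ell_k\leq4q_k$. By \eqref{eq:rankone}, on that set
\begin{equation}\label{eq:step}
\M^k\leq\overline\M^{k-1}(\d y,\d\omega_{-k})\ \frac{R_k(\omega_k)\,\pi_{q_k}(\d\omega_k)}{Z_k},
\end{equation}
where $\overline\M^{k-1}$ is the marginal of $\M^{k-1}$ on $y$ and the labels other than $\omega_k$. By Lemma~\ref{lem:scalar}(a) the last factor is a probability measure. Hence the marginal of $(y,\omega_1,\dots,\omega_{k-1})$ under $\M^k$ is at most that under $\M^{k-1}$. Going down to $k=0$ proves (a).

(b) Define $\M_{-i}$ as in \eqref{eq:M}, with three changes: restrict to those $y$ for which $q_i$ is low, fix $\omega_i=(0,0)$ in place of integrating over it, and omit the $i$th term from the deficit. For every constant $w\geq0$,
\begin{equation}\label{eq:mass}
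\int R_i(0,w)\,\d\M_{-i}\leq1.
\end{equation}
To see this, note that by \eqref{eq:rankone} the factor $R_i(0,w)$ changes the $i$th label to $(0,w)$. Now repeat the proof of (a) for the other coordinates. In \eqref{eq:cavity} we lose at most a further $\sigma^2q_iB_t$, and the final bound still holds. We end with the density of the observations when $x_i\sim\mathcal N(0,w)$ and the other active entries have law $\nu_*$. This density integrates to one.

There are at most $\log_2N$ low levels. Summing \eqref{eq:mass} over $w=N$ and $w=1/q$ for these levels, Lemma~\ref{lem:scalar}(c) gives
\begin{equation}\label{eq:atypical}
\int Z_i\,\1\{Z_i>1+\kappa_{q_i}/2\}\,\d\M_{-i}\leq N\zeta.
\end{equation}
Omitting a zero label cannot increase the deficit. So $\M\leq\M_{-i}$ on the event that $q_i$ is low and $\omega_i=(0,0)$, and (b) follows.

(c) Restrict all measures to the set of $y$ for which $\tau_i^{t'}\leq q_i$ for all $i\in S$. The vectors $v_i=B_{t'}^{-1/2}a_i^{t'}$ are functions of $y$, and $\|v_i\|^2\leq q_i$. Put
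\[
\Phi_k=\tr\exp\Big(K\sum_{i\leq k}(\sigma^2-w_i)v_iv_i^\top\Big),\qquad\psi_k=\int\min\{1,e^{-K/4}\Phi_k\}\,\d\M^k.
\]
We compare $\psi_k$ with $\psi_{k-1}$. Where $q_k$ is high, $\Phi_k\leq\Phi_{k-1}$. Where $q_k$ is low and $Z_k\leq1+\kappa_{q_k}/2$, draw $\omega_k$ from the last factor in \eqref{eq:step}. Lemma~\ref{lem:scalar}(b) with $z=K\|v_k\|^2$ gives
\[
\E\exp\big(K(\sigma^2-w_k)v_kv_k^\top\big)\preceq I.
\]
The Golden--Thompson inequality $\tr e^{G+H}\leq\tr(e^Ge^H)$ then gives $\E\Phi_k\leq\Phi_{k-1}$. By Jensen's inequality the same holds for the truncated quantities.

The remaining set has $\overline\M^{k-1}$-measure at most $N\zeta$. Indeed, where $q_k$ is low we have $\overline\M^{k-1}=Z_k\,\M^{k-1}_{-k}$, and the proof of \eqref{eq:atypical} applies to $\M^{k-1}$ as well. Thus $\psi_k\leq\psi_{k-1}+N\zeta$. Since $\psi_0\leq Te^{-K/4}\leq\zeta$, we get $\psi_k\leq N^2\zeta$ for all $k$.

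If $D_{t'}>1/4$, then $\Phi_k>e^{K/4}$ for some $k\geq1$. By the comparison of marginals in (a), this event has $\M$-measure at most $\sum_{k=1}^s\psi_k\leq N^3\zeta$.
\end{proof}

\subsubsection{The simulation}

To \emph{search} a set $P$ means to find $P\cap S$ as follows. Discard the coordinates searched before, test the rest, and recursively halve every positive pool. A search takes at most one test, plus $2\lceil\log_2n\rceil$ tests for each newly found active coordinate. Over all searches, a coordinate lies in at most $2+\log_2n$ pools.

The matrices $B_t$ depend on $S$, so we have to estimate them. The following lemma is proved in Appendix~\ref{app:sparsifier}.

\begin{lemma}\label{lem:sparsifier}
There is a randomized routine that receives the rows of $A$ one at a time and, after row $t$, makes $O(K)$ searches and returns a positive definite matrix $\widetilde B_t$. For every fixed $A$ and $S$, with probability at least $1-\zeta$,
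\begin{equation}\label{eq:approx}
\tfrac12B_t\preceq\widetilde B_t\preceq2B_t
\end{equation}
for all $t\leq T$. Coordinate $i$ is searched with probability at most $CK\min\{1,\|a_i\|^2\}+\zeta$. The expected number of active coordinates searched is $O(K^2T)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
For $i\in[n]$ put $q_i^0=1/N$. Let $q_i^t$ be the smallest level that is at least $q_i^{t-1}$ and at least $2(a_i^t)^\top\widetilde B_t^{-1}a_i^t$. As long as \eqref{eq:approx} has held,
\begin{equation}\label{eq:levels}
\tau_i^t\leq q_i^t\leq1/N+8\tau_i^t.
\end{equation}
Given $S$ and the random seed $U$ of the routine, these levels are functions of $y_1,\dots,y_{t-1}$.

\emph{An ideal process.} We first describe a process that knows $S$ and may be killed. Draw the labels $\omega_i$, $i\in S$, independently from $\pi_{1/N}$. Then do the following for $t=0,\dots,T-1$.
\begin{enumerate}
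\item Compute $A_{t+1}$, $\widetilde B_{t+1}$ and the new levels. Kill the process if \eqref{eq:approx} fails.
\item Go through the $i\in S$ in order. If $q=q_i^t$ is low and $q'=q_i^{t+1}>q$, update $\omega_i$ as follows. Kill the process if $\omega_i=(0,0)$ and $Z_i>1+\kappa_q/2$. Otherwise redraw $\omega_i$ from $R_i\,\d\pi_{q'}/Z_i$, and kill the process if now $D_t>1/4$.
\item Kill the process if $D_{t+1}>1/4$. Otherwise draw $y_{t+1}$ from $f_{t+1}/f_t$.
\end{enumerate}

We claim that at every stage, given $U$, the law of $(y,\omega)$ restricted to survival is at most the measure \eqref{eq:M} with the levels currently in use. This is true at the start. Killing preserves it, and so does step~3, by \eqref{eq:levels}. Raising a level that is already high does not change $\pi_q$.

It remains to consider an update. Before it we have $D_t\leq1/4$, $\tau_i^t\leq q$ and $w_i\leq1/\lambda_q$. Hence $\Sigma_{t,-i}\succeq B_t/4$ and $\ell_i\leq4q$. By Lemma~\ref{lem:scalar}(a),
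\[
\int R_i\,\d\pi_q=Z_i=\int R_i\,\d\pi_{q'}.
\]
Integrating out the old label therefore leaves a density at most $f_t(y,\omega_{-i})Z_i$. Multiplying by the law of the new label gives at most $f_t(y,\omega)\,\pi_{q'}(\d\omega_i)$. The deficit has grown by at most $(1/\lambda_q+\beta_{q'})q\leq2/K$, so it is still at most $1/2$. This proves the claim.

By Lemma~\ref{lem:static}(b,c), each of the at most $T(2n+1)$ checks in steps 2 and 3 kills the process with probability at most $N^3\zeta$. By Lemma~\ref{lem:static}(a), at every stage
\begin{equation}\label{eq:dom}
\text{the law of $(U,y)$ restricted to survival}\ \leq\ \text{law}(U)\otimes\P_*.
\end{equation}
On the right, $A$ is independent of $U$. So Lemma~\ref{lem:sparsifier} applies despite the adaptivity, and step~1 kills the process with total probability at most $T\zeta$. Altogether the process is killed with probability at most $3N^4\zeta\leq N^{-4}$. Whatever is output in that case, \eqref{eq:dom} shows that the law of the output is within $N^{-4}$ of $\P_*$, and hence within $\delta$ of $\P_S$.

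\emph{Implementation by group tests.} The draws in steps 2 and 3 depend on $S$ only through the non-zero labels, and a coordinate needs to be found only when its label becomes non-zero. Put $\rho_q=2\lambda_q$ for low levels and $\rho_q=1$ for high ones.

Before step~2, toss an independent coin for each $i\in[n]$ whose level rises from a low value, with success probability $\rho_{q'}$ for the new level $q'$. Make one search, on the set of successes. A non-zero label belongs to a coordinate already known to be active, and is redrawn directly. A zero label stays zero if its coin failed. If its coin succeeded and $i\in S$, the new label is drawn from
\[
\rho_{q'}^{-1}\big(R_i\,\d\pi_{q'}/Z_i-(1-\rho_{q'})\,\delta_{(0,0)}\big).
\]
By Lemma~\ref{lem:scalar}(b) this is a probability measure unless the ideal process is killed. The coin of $i$ affects nothing before the update of $i$, so the update has the required law. The initial labels are drawn in the same way, with $R_i=Z_i=1$.

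The group testing procedure does not evaluate the killing rules. It stops and outputs $y=0$ if one of its steps is undefined. It agrees with the ideal process until the latter is killed, which proves (i).

\emph{Cost.} Levels at least double when they change. So the success probabilities of the coins of $i$ add up to at most $C\min\{1,K^3q_i\}$, where $q_i$ is its last level. By \eqref{eq:levels}, \eqref{eq:dom} and the bound on killing, some coin of $i$ succeeds with probability at most
\[
CK^3\big(1/N+\E_*\min\{1,\tau_i^T\}\big).
\]
The searches of the routine are bounded by Lemma~\ref{lem:sparsifier} and \eqref{eq:dom}, up to the probability of killing. Now use $\tau_i^T\leq\|a_i\|^2$. Replacing $\E_*$ by $\E_S$ changes the bounded expectations by at most $\zeta$, and (iii) follows. By \eqref{eq:leverage} the expected number of active coordinates found is $O(K^4T)$. There are $O(KT)$ searches, so (ii) follows too.
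\end{proof}

\subsubsection{Support recovery}

To remove $T$ from the logarithms we use the following fact, proved in Appendix~\ref{app:finite}.

\begin{lemma}\label{lem:finite}
The record of any sensing procedure of energy $m$ can be generated exactly, for every $x$, by a procedure of energy $2m$ with at most $n^2$ measurements.
\end{lemma}

\begin{proposition}\label{prop:energy}
For every class $\C$,
\[
\frac{c\,Q(\C)}{\log^3(2n)}\leq E(\C,\infty)\leq C\,Q(\C)\log(2n).
\]
The lower bound holds even if all magnitudes are known to be at most $2\mu$. The upper bound is attained by coordinate-wise measurements.
\end{proposition}

\begin{proof}
The upper bound follows from Proposition~\ref{prop:upper} with singleton pools, and Remark~\ref{rem:amplify}.

Consider a successful procedure of energy $m$. We first show that $\mu^2m\geq1/9$. Give the active entries the values $\pm\mu$ with independent random signs. The Kullback--Leibler divergence of the law of the record under $x=0$ from that under $x$ is $\frac12\E_0\|Ax\|^2$. Its average over the signs is at most $\mu^2m/2$. By Pinsker's inequality and the triangle inequality, the laws for two different supports are within $\sqrt{\mu^2m}$ in total variation. This distance must be at least $1/3$.

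Now apply Lemma~\ref{lem:finite}, and Theorem~\ref{thm:sim} with $\delta=1/100$. Answer the tests by querying each pooled coordinate once, and compute $\widehat S$ from the simulated record. By (iii) the expected number of queries is at most $C\mu^2m\log^3(2n)$. Stop at $100$ times this number. The error probability is at most $1/3+2/100$, and Remark~\ref{rem:amplify} completes the proof.
\end{proof}

The values of $Q(\C)$ in Table~\ref{table} are computed in Appendix~\ref{app:table}.

\subsubsection{Estimation in mean squared error}

We now drop the model \eqref{eq:model}. Call a set $\mathcal X\subset[-1,1]^n$ \emph{solid} if $x\in\mathcal X$ and $|x'_i|\leq|x_i|$ for all $i$ imply $x'\in\mathcal X$. Examples are $\ell_p$ balls, mixed norm balls, and the vectors supported inside some member of a class $\C$.

\begin{proposition}\label{prop:mse}
Let $\mathcal X$ be solid and $m\geq1$. Suppose a sensing procedure of energy $m$ satisfies $\sup_{x\in\mathcal X}\E\|\widehat x-x\|^2\leq r$. Then there is an adaptive procedure that measures one coordinate at a time, has expected energy at most $Cm\log^5(2nm)$, and satisfies
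\[
\sup_{x\in\mathcal X}\E\|\widehat x-x\|^2\leq C\big(r+(nm)^{-3}\big).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:finite} we may assume that the given procedure has $n^2$ measurements and energy $2m$. Put $M=2nm$ and $\delta=M^{-10}$. Let $\Theta$ be the set of powers of $2$ in $[M^{-2},1]$. We will use Theorem~\ref{thm:sim} on the index set $[n]\times\Theta$ with $\mu=1$. The corresponding $K$ is of order $\log M$.

\emph{Rounding.} For each $(i,\theta)$, imagine a measurement of $x_i$ with energy $K/\theta^2$. Except with probability $\delta$, each of the resulting estimates is within $\theta$ of $x_i$. Let $\theta_i$ be the largest $\theta$ whose estimate exceeds $3\theta$ in magnitude, and let $\theta_i=0$ if there is none. On the good event,
\[
2\theta_i\leq|x_i|\leq8\theta_i+8M^{-2}.
\]
Condition on these measurements and let $S=\{(i,\theta_i):\theta_i>0\}$. To decide whether $(i,\theta)\in S$ we need only take the measurements of $x_i$ at scales at least $\theta$, which costs energy $O(K/\theta^2)$.

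\emph{Simulation.} Let the given procedure act on $z\in\R^{[n]\times\Theta}$ through $x'_i=\sum_\theta\theta z_{i,\theta}$. Its column $(i,\theta)$ is then $\theta a_i$. Simulate its record for the support $S$, answering tests by deciding membership for each pooled index. By (iii) the expected energy is at most
\[
\sum_{i,\theta}CK^3\big(\theta^2\E_S\|a_i\|^2+\delta\big)\,K/\theta^2\leq CK^5m.
\]

On the good event $|x'_i|\leq2\theta_i\leq|x_i|$, so $x'\in\mathcal X$ and the given procedure estimates $x'$ with risk at most $r$. Write $\gamma_i=\|a_i\|^2$. We claim that
\begin{equation}\label{eq:oracle}
\sum_i\E_S\min\{\theta_i^2,1/(K^2\gamma_i)\}\leq C(r+n\delta).
\end{equation}
Fix $i$ with $\theta_i>0$, and let $F=\{\gamma_i\theta_i^2\leq1/K\}$. Given the record, the other entries and $|x'_i|$, the odds of the two signs of $x'_i$ are $e^{2h|x'_i|}$, where $h=\gamma_ix'_i+\langle a_i,W\rangle$. The Gaussian exponential martingale shows that $\theta_i|\langle a_i,W\rangle|\leq1$ on $F$, outside an event of probability $2e^{-K/2}\leq\delta$. Then $\theta_i|h|\leq2$ and the odds lie between $e^{-8}$ and $e^8$. So the risk in coordinate $i$ is at least $c\theta_i^2(\P_S(F)-\delta)$.

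Next truncate the squared error at $1$ and replace $\nu$ by the correspondingly scaled $\nu_0$. This changes the expectations by $O(\delta)$. Given the record, the other entries and its mixture component, $x'_i$ is normal with variance $(\gamma_i+4K/(9\theta_i^2))^{-1}$. Off $F$ this is at least $1/(K^2\gamma_i)$, a number at most $1$. So the risk in coordinate $i$ is also at least $c\,\E_S[\1_{F^c}/(K^2\gamma_i)]-C\delta$. Adding the two bounds and summing over $i$ gives \eqref{eq:oracle}. By (i), the same bound holds for the simulated record.

\emph{Estimation.} Read $\gamma_i$ from the simulated record and measure $x_i$ with energy $K^3\gamma_i$. Except with probability $\delta$, all errors are at most $e_i=1/(K\sqrt{\gamma_i})$. Soft threshold at $e_i$ and clip to $[-1,1]$, estimating zero if $\gamma_i=0$. The error in coordinate $i$ is then at most $\min\{|x_i|,2e_i\}$. The exceptional events contribute $O(n\delta)$ to the risk, and \eqref{eq:oracle} gives the result.
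\end{proof}

\section{Sample complexity}\label{sec:sample}

Compressive measurements save essentially no energy in our model, but they can greatly reduce the number of observations. We now determine by how much.

\subsection{Procedures}

Suppose all sets in $\C$ have at most $s$ elements. Take an optimal query algorithm and draw its seed. List the queries it would make if all further answers were negative. Test consecutive blocks of this list, of sizes $1,2,4,\dots$, until one is positive. Then find the first active coordinate in that block by repeatedly testing first halves. Feed the answers to the algorithm and start again.

A phase that advances the algorithm by $k$ queries has volume at most $3k$ and takes $O(\log(2n))$ tests. At most $s+1$ phases are needed. Thus $V(\C,Cs\log(2n))\leq3Q(\C)$, and Proposition~\ref{prop:upper} gives the following.

\begin{proposition}\label{prop:sparse}
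If all sets in $\C$ have at most $s$ elements, then $Cs\log^2(2n)$ measurements suffice for support recovery whenever
\[
\mu\geq C\sqrt{Q(\C)\log(2n)/m}.
\]
\end{proposition}

By Proposition~\ref{prop:energy}, no number of measurements can lower this magnitude by more than a factor $C\log^2(2n)$.

\subsection{Sample complexity lower bounds}

\begin{theorem}\label{thm:tradeoff}
Let $L=\log(2n)$. For every class $\C$ and every $T\in[1,\infty]$,
\[
\frac{V(\C,\,CL^5T)}{CL^4}\ \leq\ E(\C,T)\ \leq\ CL\cdot V\Big(\C,\frac T{CL}\Big).
\]
\end{theorem}

\begin{proof}
A group testing procedure with more than $n$ tests can be replaced by one with at most $n$ singleton tests and no larger volume. The upper bound therefore follows from Proposition~\ref{prop:upper} with $r=O(L)$, and Remark~\ref{rem:amplify}.

For the lower bound take a successful sensing procedure, and apply Lemma~\ref{lem:finite} if $T>n^2$. Recall that $\mu^2m\geq1/9$. Theorem~\ref{thm:sim} with $\delta=1/100$ gives a group testing procedure with at most $CL^5T$ tests and volume at most $CL^4\mu^2m$, both in expectation. Stop it when either quantity would exceed $100$ times its bound. The error probability is at most $1/3+3/100$, and Remark~\ref{rem:amplify} applies.
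\end{proof}

One might hope to replace $s$ in Proposition~\ref{prop:sparse} by $\log|\C|$, or by the least number of measurements with which recovery is possible at all. Both hopes fail.

\begin{proposition}\label{prop:example}
For infinitely many $n$ there is a class $\C$ of at most $n$ sets, each of size of order $\sqrt n$, such that with $L=\log(2n)$,
\[
E(\C,CL\sqrt n)\leq CL\sqrt n,\qquad E(\C,CL^2)\leq CLn,\qquad E\Big(\C,\frac{\sqrt n}{CL^5}\Big)\geq\frac n{CL^4}.
\]
\end{proposition}

\begin{proof}
Let the coordinates be the $p$ vertices and the $\binom p2$ edges of a complete graph, with $p$ large. A support consists of one edge $e$ and all vertices except the endpoints of $e$. Querying the vertices takes $p$ tests and volume $p$. Bisecting the edges takes $O(L)$ tests and volume at most $n$. Theorem~\ref{thm:tradeoff} gives the first two bounds.

For the third, let $e$ be uniform. Run a procedure with $T$ tests and volume $V$ on the set of all vertices, and compare its answers with those for the true support. A pool containing a vertex $v$ gets a different answer only if $v\in e$, which has probability $2/p$. A pool $P$ of edges gets a different answer with probability $|P|/\binom p2$. Hence the probability of success is at most $2T/p+(V+1)/\binom p2$. If $T\leq p/6$, this forces $V\geq cn$, and Theorem~\ref{thm:tradeoff} applies.
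\end{proof}

\section{Final remarks}\label{sec:final}

With unknown signs and magnitudes, the design of an adaptive sensing procedure reduces to a noiseless combinatorial search problem, and every lower bound for that problem applies to all linear measurements. Both kinds of uncertainty matter. With known signs, Table~\ref{table} shows that less energy can suffice. With exactly known magnitudes, a single measurement of very large energy reveals the support. In particular, we do not characterize general classes in the equal amplitude model of \cite{CT}.

We have not optimized the powers of the logarithms, and our bounds do not resolve effects such as the difference between $\log n$ and $\log s$ found in \cite{Castro,MN}. It would be interesting to know whether compressive and coordinate-wise sensing always need the same energy up to a constant factor.

\appendix

\section{Proof of Lemma~\ref{lem:sparsifier}}\label{app:sparsifier}

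We use the repeated halving method of \cite{CLMMPS}, with the same random numbers at all times $t$. We also use the matrix Bernstein inequality \cite{Tropp}: if $X_i$ are independent centered symmetric $t\times t$ matrices with $\|X_i\|\leq b$ and $\|\sum_i\E X_i^2\|\leq v$, then
\[
\P\Big(\Big\|\sum_iX_i\Big\|\geq z\Big)\leq2t\exp\Big(-\frac{z^2/2}{v+bz/3}\Big).
\]

Let $d=\lceil K\rceil$. Form sets $[n]=I_0\supset\dots\supset I_d$, keeping each element independently with probability $1/2$ at each step. Draw independent uniform variables $U_{ij}$ on $[0,1]$. At time $t$ write $g_i=\sigma a_i^t$ and
\[
B^{(j)}=I+\sum_{i\in S\cap I_j}g_ig_i^\top.
\]
Start from $\widetilde B^{(d)}=I$. For $j=d-1,\dots,0$ put
\[
p_{ij}=\min\{1,\,2Kg_i^\top(\widetilde B^{(j+1)})^{-1}g_i\},\qquad P_j=\{i\in I_j:U_{ij}<p_{ij}\}.
\]
Search $P_j$ and set $\widetilde B^{(j)}=I+\sum_{i\in P_j\cap S}g_ig_i^\top/p_{ij}$. Return $\widetilde B_t=\widetilde B^{(0)}$.

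Except with probability $n2^{-d}$, the set $I_d$ is empty and $\widetilde B^{(d)}=B^{(d)}$. Condition on the sets $I_0,\dots,I_d$ and on the $U_{ij'}$ with $j'>j$. If $\widetilde B^{(j+1)}$ is within a factor $2$ of $B^{(j+1)}$, then $p_{ij}\geq\min\{1,Kg_i^\top(B^{(j)})^{-1}g_i\}$. Apply Bernstein's inequality to
\[
(B^{(j)})^{-1/2}\big(\widetilde B^{(j)}-B^{(j)}\big)(B^{(j)})^{-1/2}
\]
with $b=v=1/K$ and $z=1/2$. It shows that $\widetilde B^{(j)}$ is within a factor $2$ of $B^{(j)}$, except with probability $2Te^{-K/10}$. By a union bound, all these approximations hold, for all $j$ and $t$, with probability at least $1-\zeta$.

The quadratic forms $g_i^\top(B^{(j+1)})^{-1}g_i$ are non-decreasing in $t$. On the good event we therefore have, at all times,
\[
p_{ij}\leq\bar p_{ij}=\min\{1,\,4Kg_i^\top(B^{(j+1)})^{-1}g_i\},
\]
where from now on everything is evaluated at $t=T$. So $i$ is searched only if $i\in I_j$ and $U_{ij}<\bar p_{ij}$ for some $j$. The numbers $\bar p_{ij}$ do not depend on the uniform variables, and $\bar p_{ij}\leq\min\{1,4\|a_i\|^2\}$. This gives the bound for a single coordinate.

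Finally, fix $j$ and condition on $I_j$. Let $F=S\cap I_j$ and $F'=S\cap I_{j+1}$. For $i\in F$ put
\[
\chi_i=g_i^\top\Big(I+\sum_{k\in F'\cup\{i\}}g_kg_k^\top\Big)^{-1}g_i.
\]
The Sherman--Morrison formula gives $\bar p_{ij}\leq8K\chi_i$. Since $\chi_i$ is independent of the event $i\in F'$,
\[
\E\sum_{i\in F}\chi_i=2\,\E\sum_{i\in F'}\chi_i\leq2T.
\]
Summing over $j$, the expected number of active coordinates searched is at most $16KdT+n\zeta$. \qed

\section{Proof of Lemma~\ref{lem:finite}}\label{app:finite}

If $\sum_jc_j^2=1$, a measurement with the vector $a$ can be obtained as $\sum_jc_jY_j$ from measurements with the vectors $c_ja$. We may therefore assume that the procedure runs in at most $n$ consecutive blocks, each of energy at most $m/n$.

We maintain a matrix $H\succeq0$ and a vector $z$ whose law, given the record generated so far, is $\mathcal N(Hx,H)$. Initially both are zero. At the start of a block, write $(m/n)I-H=\sum_{j=1}^nv_jv_j^\top$. Measure with $v_1,\dots,v_n$, add $\sum_jv_jY_j$ to $z$, and set $H=(m/n)I$.

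Suppose the procedure now asks for a measurement with the vector $a$. The energy bound for the block ensures that $aa^\top\preceq H$. Answer with
\[
Y=a^\top H^+z+(1-a^\top H^+a)^{1/2}\,W,
\]
where $H^+$ is the pseudo-inverse and $W$ is a fresh standard normal variable. Then $Y\sim\mathcal N(\langle a,x\rangle,1)$ and $\operatorname{Cov}(z,Y)=a$. So $z-aY$ is independent of $Y$ and has law $\mathcal N((H-aa^\top)x,H-aa^\top)$. Replace $(z,H)$ by $(z-aY,H-aa^\top)$ and continue.

We take at most $n^2$ actual measurements. The first block costs energy $m$, and each later block costs the energy that the procedure spent in the preceding one. \qed

\section{The classes of Table~\ref{table}}\label{app:table}

Suppose a random member of $\C$ has the form $S_0\cup S'$, where $S_0$ is fixed, each coordinate lies in $S'$ with probability at most $\rho$, and no member has probability above $1/2$. Comparing with a run on $S_0$, an algorithm with $Q$ queries succeeds with probability at most $Q\rho+1/2$. Hence $Q(\C)\geq1/(6\rho)$.

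For $s$-sets, fix all elements but one, so that $\rho=O(1/n)$. For intervals, fix all but one and place the last uniformly among disjoint positions, so that $\rho=O(s/n)$. A uniform star or submatrix has $\rho=s/n$. For submatrices we may also fix the columns and all rows but one, so that $\rho=O(1/\sqrt n)$.

Conversely, $n$ queries always suffice. For intervals, query all multiples of $s$, and then find the left endpoints from left to right by binary search. This takes $O(n/s+k\log(2s))$ queries, and $k\leq n/s$. For stars and submatrices, $O(n/s)$ random queries find an active coordinate with probability at least $2/3$. It then suffices to query the adjacent edges, or the row and the column, which takes $O(\sqrt n)$ more queries. For stars $\sqrt n=O(n/s)$.

\begin{thebibliography}{99}\small
\bibitem{AW} R. Ahlswede and A. Winter. Strong converse for identification via quantum channels. \emph{IEEE Trans. Inform. Theory} 48 (2002).
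\bibitem{AC} E. Arias-Castro. Detecting a vector based on linear measurements. \emph{Electron. J. Stat.} 6 (2012).
\bibitem{ACD} E. Arias-Castro, E. J. Cand\`es and M. A. Davenport. On the fundamental limits of adaptive sensing. arXiv:1111.4646.
\bibitem{ACK} S. Assadi, D. Chakrabarty and S. Khanna. Graph connectivity and single element recovery via linear and OR queries. arXiv:2007.06098.
\bibitem{BKRS} S. Balakrishnan, M. Kolar, A. Rinaldo and A. Singh. Recovering block-structured activations using compressive measurements. \emph{Electron. J. Stat.} 11 (2017).
\bibitem{Castro} R. M. Castro. Adaptive sensing performance lower bounds for sparse signal detection and support estimation. arXiv:1206.0648.
\bibitem{CT} R. M. Castro and E. T\'anczos. Adaptive compressed sensing for support recovery of structured sparse sets. arXiv:1410.4593.
\bibitem{CLMMPS} M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng and A. Sidford. Uniform sampling for matrix approximation. \emph{ITCS}, 2015.
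\bibitem{GLS} M. Gonen, M. Langberg and A. Sprintson. Group testing on general set-systems. arXiv:2202.04988.
\bibitem{GPW} M. G\"o\"os, T. Pitassi and T. Watson. Query-to-communication lifting for BPP. \emph{FOCS}, 2017.
\bibitem{IPW} P. Indyk, E. Price and D. P. Woodruff. On the power of adaptivity in sparse recovery. arXiv:1110.3850.
\bibitem{IT} M. A. Iwen and A. H. Tewfik. Adaptive strategies for target detection and localization in noisy environments. \emph{IEEE Trans. Signal Process.} 60 (2012).
\bibitem{KSS} A. Krishnamurthy, J. Sharpnack and A. Singh. Recovering graph-structured activations using adaptive compressive measurements. \emph{Asilomar Conference}, 2013.
\bibitem{MN} M. L. Malloy and R. D. Nowak. Near-optimal adaptive compressed sensing. arXiv:1306.6239.
\bibitem{PW} E. Price and D. P. Woodruff. Lower bounds for adaptive sparse recovery. arXiv:1205.3518.
\bibitem{SH} A. Soni and J. Haupt. On the fundamental limits of recovering tree sparse vectors from noisy linear measurements. \emph{IEEE Trans. Inform. Theory} 60 (2014).
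\bibitem{SS} D. A. Spielman and N. Srivastava. Graph sparsification by effective resistances. \emph{SIAM J. Comput.} 40 (2011).
\bibitem{TC} E. T\'anczos and R. M. Castro. Adaptive sensing for estimation of structured sparse signals. arXiv:1311.7118.
\bibitem{Tropp} J. A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12 (2012).
\bibitem{Vor} I. Vorobyev. Note on generalized group testing. arXiv:2211.04264.
\end{thebibliography}

\end{document}
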